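# Exact criteria for the convergence of generalized excursions and for the conditional limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzsimmons and Yano proved that time-changed Brownian excursions converge almost everywhere if the speed measures converge and are tight for the weight $y\log\log(1/y)$. From this they deduced a conditional limit theorem for regularly varying speed measures. We give necessary and sufficient conditions for both conclusions. Almost everywhere convergence is equivalent to a deterministic covering condition on dyadic masses, and no single weight characterizes it. For an absorbed diffusion in natural scale conditioned to survive, the only nonzero limits of $X_t/u(t)$ with $u(t)\to\infty$ are Weibull laws and point masses. We determine their domains of attraction.

## 1. Setting and earlier results

A *string* is a Radon measure $m$ on $(0,\infty)$ with full support. Let $\mathcal M$ be the class of strings for which
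$$V_m(y)=\int_{(0,y]}z\,m(dz)<\infty\qquad(y>0).$$
These are exactly the strings for which the diffusion $X$ with generator $\frac{d}{dm}\frac{d}{dy}$ can reach $0$. Let $Q_m^x$ be the law of $X$ started at $x>0$ and absorbed at $0$.

Path space carries the locally uniform topology. We write $\zeta$ for the lifetime, $M$ for the maximum, $\tau_a$ for the hitting time of $a$, and $\|\cdot\|$ for the supremum norm.

Let $\mathbf n$ be Itô's Brownian excursion measure, normalized by $\mathbf n(M>a)=1/a$. The local time of an excursion $\omega$ is normalized by $\int_0^tf(\omega(s))\,ds=2\int f(y)\ell(t,y)\,dy$. Following [FY], put
$$A_m(t)=\int\ell(t,y)\,m(dy),\qquad \omega_m=\omega\circ A_m^{-1},\qquad \mathbf n_m=\mathbf n(\omega_m\in\cdot).$$
For $m\in\mathcal M$ the event $\{A_m(\zeta)=\infty\}$ is null, and on it we set $\omega_m=0$.

Let $m_\lambda,m\in\mathcal M$, where $\lambda\to\infty$ through any unbounded set of positive reals. We say that $m_\lambda\to m$ *in $\mathcal M$* if $m_\lambda\to m$ vaguely on $(0,\infty)$ and $\lim_{\delta\downarrow0}\limsup_\lambda V_{m_\lambda}(\delta)=0$. Equivalently, $V_{m_\lambda}\to V_m$ at the continuity points of $V_m$.

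**Convergence of excursions.** Theorem 2.9 of [FY] states that vague convergence together with
$$\lim_{\delta\downarrow0}\limsup_\lambda\int_{(0,\delta]}y\log\log(1/y)\,m_\lambda(dy)=0\tag{1}$$
implies $\|A_{m_\lambda}-A_m\|\to0$ and $\|\omega_{m_\lambda}-\omega_m\|\to0$, $\mathbf n$-a.e. The same paper shows that tightness for the weight $y$ is necessary for convergence of the clocks $A_{m_\lambda}$. Condition (1) is also the hypothesis in [Y].

More is known for weaker modes of convergence. Kotani [K] proved convergence of Green functions and spectral measures under the analogue of convergence in $\mathcal M$. Criens [C] proved a converse to Stone's theorem on weak convergence of diffusions. I know of no earlier characterization of almost everywhere convergence.

**Conditional limits.** Let $m^{(\alpha)}(dy)=\alpha^{-1}y^{1/\alpha-2}dy$ for $0<\alpha<\infty$. The process with law $\mathbf n_{m^{(\alpha)}}(\cdot\mid\zeta>1)$ is, on $[0,1]$, the Bessel meander of dimension $2-2\alpha$ in natural scale.

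Li, Shiga and Tomisaki [LST] (for $\alpha<1$) and [FY, Theorem 2.16] (for all $\alpha$) proved that the rescaled diffusion conditioned to survive converges to this process. Their hypotheses at infinity imply that $V_m$ is regularly varying with index $1/\alpha$. They also impose conditions at the origin, which [Y, Remark 5.4] relaxes to $\int_{0+}y\log\log(1/y)\,m(dy)<\infty$. These are all sufficient conditions, and I know of no earlier converse.

## 2. Results

We begin with convergence in measure. This is a comparatively easy statement in the spirit of [K] and [C], and it is a tool for both main theorems.

**Proposition 1.** *For $m_\lambda,m\in\mathcal M$ the following are equivalent.*

1. *$m_\lambda\to m$ in $\mathcal M$.*
2. *$\|A_{m_\lambda}-A_m\|\to0$ in $\mathbf n$-measure on $\{M>a\}$, for every $a>0$.*
3. *$\|\omega_{m_\lambda}-\omega_m\|\to0$ in $\mathbf n$-measure.*
4. *$\mathbf n_{m_\lambda}(\cdot\mid M>a)\to\mathbf n_m(\cdot\mid M>a)$ weakly, for every $a>0$.*

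### Almost everywhere convergence

For $k\in\mathbb N=\{1,2,\dots\}$ put
$$D_k=(2^{-k},2^{1-k}],\qquad a_k(m)=\int_{D_k}y\,m(dy).$$
A *list* is a sequence $\mathcal I=(I_j)_{j\ge1}$ of finite, possibly empty, subsets of $\mathbb N$. Call $\varphi\in[0,\infty)^{\mathbb N}$ *$\mathcal I$-admissible* if
$$\sum_{k\in I_j}\varphi_k\le|I_j|+\log j\qquad\text{for all }j.$$
Call the family $(m_\lambda)$ *$\mathcal I$-tight* if
$$\lim_{K\to\infty}\limsup_\lambda\ \sup_{\varphi\ \mathcal I\text{-admissible}}\ \sum_{k\ge K}\varphi_k\,a_k(m_\lambda)=0.\tag{2}$$
For the list $I_j=\{j\}$, admissibility means $\varphi_k\le1+\log k$. For this one list, (2) is exactly condition (1).

**Theorem A.** *For $m_\lambda,m\in\mathcal M$ the following are equivalent.*

- *(a) $\|\omega_{m_\lambda}-\omega_m\|\to0$, $\mathbf n$-a.e.*
- *(b) $\|A_{m_\lambda}-A_m\|\to0$, $\mathbf n$-a.e.*
- *(c) $m_\lambda\to m$ vaguely, and $(m_\lambda)$ is $\mathcal I$-tight for some list $\mathcal I$.*
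- *(d) $m_\lambda\to m$ in $\mathcal M$ and, for independent standard exponential variables $\xi_k$,*
$$\lim_{K\to\infty}\limsup_\lambda\sum_{k\ge K}a_k(m_\lambda)\,\xi_k=0\quad\text{a.s.}$$

**Corollary 2.** *(i) Let $m\in\mathcal M$, let $J_1,J_2,\dots$ be disjoint nonempty finite subsets of $\mathbb N$, and let $0<c_n\to0$. Put*
$$m_n=m+\frac{c_n}{|J_n|}\sum_{k\in J_n}2^{k-1}\delta_{2^{1-k}}.$$
*Then $m_n\to m$ in $\mathcal M$. Statement (a) holds if and only if $\sum_n\exp(-\varepsilon|J_n|/c_n)<\infty$ for every $\varepsilon>0$.*

*(ii) Condition (1) is not necessary for (a). It ceases to be sufficient if its weight is replaced by any $W(y)=o(y\log\log(1/y))$.*

*(iii) There is no Borel weight $W\ge0$ such that, for vaguely convergent sequences, (a) is equivalent to $\lim_{\delta\downarrow0}\limsup_n\int_{(0,\delta]}W\,dm_n=0$.*

### All conditional limits

A function $V$ is *rapidly varying* if $V(by)/V(y)\to\infty$ as $y\to\infty$ for every $b>1$.

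**Theorem B.** *Let $m\in\mathcal M$ and $x>0$. Write $Q=Q_m^x$, $V=V_m$ and $u(t)=\inf\{y:V(y)>t\}$.*

*(i) Suppose that $V$ is regularly varying at infinity with index $1/\alpha\in(0,\infty)$. Then the law of $(X_{ts}/u(t))_{s\ge0}$ under $Q(\cdot\mid\zeta>t)$ converges weakly to $\mathbf n_{m^{(\alpha)}}(\cdot\mid\zeta>1)$. Moreover,*
$$Q(\zeta>t)\sim\frac{\alpha^\alpha}{\Gamma(1+\alpha)}\frac{x}{u(t)},\qquad Q\big(X_t>y\,u(t)\mid\zeta>t\big)\to\exp(-\alpha y^{1/\alpha}).$$

*(ii) Suppose that $V$ is rapidly varying. Then $Q(\zeta>t)\sim x/u(t)$, and the law of $X_t/u(t)$ under $Q(\cdot\mid\zeta>t)$ converges to $\delta_1$.*

*(iii) Conversely, suppose that for some function $\tilde u(t)\to\infty$ the law of $X_t/\tilde u(t)$ under $Q(\cdot\mid\zeta>t)$ converges weakly to a probability $F\ne\delta_0$ on $[0,\infty)$. Then $V$ is regularly varying with a positive index, or rapidly varying.*

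Part (iii) assumes no regularity of $\tilde u$, $m$ or $F$. By convergence of types, $F$ must be a Weibull law or a point mass.

In particular, **the conclusion of the Fitzsimmons–Yano conditional limit theorem holds with some normalization if and only if $V_m$ is regularly varying with index $1/\alpha$.** For the "only if" part, convergence at $s=0$ forces $\tilde u\to\infty$, and we apply Theorem B to the marginal at $s=1$. No condition at the origin is needed beyond accessibility. Also, convergence of this one marginal to any nondegenerate law, with $\tilde u\to\infty$, already implies the functional limit theorem.

## 3. Preliminaries and proof of Proposition 1

We use the following standard facts. Here $\beta_d^a$ denotes a $d$-dimensional Brownian bridge of length $a$ from $0$ to $0$.

**(P1)** (Williams' decomposition and the Ray–Knight theorem; see [RY].) We have $\mathbf n(M\in da)=a^{-2}da$. Given $M=a$, the process $\ell(\zeta,\cdot)$ on $[0,a]$ has the law of $\frac12|\beta_4^a|^2$. Under $\mathbf n(\cdot\mid M>a)$, the process $\ell(\tau_a,\cdot)$ on $[0,a]$ has the law of $\frac12|\beta_2^a|^2$. On $[0,a/2]$, the law of $\beta_d^a$ is equivalent to Wiener measure.

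**(P2)** ([FY, Theorem 2.5].) The law of $\omega_m(A_m(\tau_x)+\cdot)$ under $x\,\mathbf n(\cdot\,;M>x)$ is $Q_m^x$. For $y>0$ we have $\mathbf n_m(X_s\in dy)=y^{-1}P_m^0(X_s\in dy)$, where $P_m^0$ is the $h$-transform with $h(y)=y$, started at $0$.

**(P3)** (See [IM].) Under $Q_m^x$, the process $X$ is a nonnegative local martingale, and
$$Q_m^x\Big[\int_0^\zeta f(X_r)\,dr\Big]=\int(x\wedge y)f(y)\,m(dy).$$
The function $t\mapsto Q_m^x(\zeta>t)$ is positive and continuous.

We also need two pathwise observations. First, suppose $m_\lambda\to m$ vaguely and $m(\{\delta\})=0$. Then
$$\sup_t\Big|\int_{(\delta,\infty)}\ell(t,y)\,(m_\lambda-m)(dy)\Big|\to0.\tag{3}$$
Convergence holds for each $t$ because $\ell(t,\cdot)$ is continuous and vanishes beyond $M$. It is uniform because the integrals against $m_\lambda$ are nondecreasing in $t$, are constant after $\zeta$, and have a continuous limit.

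Second, whenever both clocks are finite, the identity $\omega=\omega_m\circ A_m=\omega_{m'}\circ A_{m'}$ gives
$$\|\omega_{m'}-\omega_m\|\le\sup\big\{|\omega_m(s)-\omega_m(t)|:\ |s-t|\le\|A_{m'}-A_m\|\big\}.\tag{4}$$

**Proof of Proposition 1.** By (P1), $\mathbf n[\ell(\zeta,y);M>a]\le2y/a$. Hence
$$\mathbf n\Big[\int_{(0,\delta]}\ell(\zeta,y)(m_\lambda+m)(dy);\,M>a\Big]\le\frac2a\big(V_{m_\lambda}(\delta)+V_m(\delta)\big).$$
Together with (3), this proves $1\Rightarrow2$. The implication $2\Rightarrow3$ follows from (4) and the bound $\|\omega_{m_\lambda}-\omega_m\|\le M$. Time change preserves $M$, so $3\Rightarrow4$.

Assume 4, and work under the probability $\mathbf n(\cdot\mid M>a)$. Almost every $\omega_m$ exceeds $a$ immediately after first hitting it, so it is a continuity point of $\tau_a$. Hence $T_\lambda=A_{m_\lambda}(\tau_a)=\tau_a(\omega_{m_\lambda})$ converges in law to $A_m(\tau_a)$.

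By (P1), $\ell(\tau_a,y)$ is exponential with mean $y(1-y/a)$. Fubini's theorem and Minkowski's inequality give
$$ET_\lambda=\frac1a\int_0^aV_{m_\lambda}(y)\,dy,\qquad ET_\lambda^2\le2(ET_\lambda)^2.$$
By the Paley–Zygmund inequality, $P(T_\lambda\ge ET_\lambda/2)\ge1/8$. Convergence in law therefore forces $\limsup ET_\lambda<\infty$. The second moments are then eventually bounded, so the means converge.

Thus $\int_0^aV_{m_\lambda}\to\int_0^aV_m$ for every $a$. By monotonicity, $V_{m_\lambda}\to V_m$ at the continuity points of $V_m$. ∎

## 4. A covering lemma

The next lemma is an infinite-dimensional form, for exponential variables, of the small-cover theorems of Park and Pham [PP] and of Bednorz, Martynek and Meller [BMM1, BMM2]. The proof uses the minimal fragments of [PP] and the threshold function of [BMM1]. Lack of memory makes it short, so we give it in full.

**Lemma 3.** *Let $T\subset[0,\infty)^{\mathbb N}$ and $f(z)=\sup_{a\in T}\sum_ka_kz_k$. Suppose $s>0$ satisfies $f(1,1,\dots)\le s$ and $P(f(\xi)\le s)\ge1/2$. Then there is a list $\mathcal I$ such that $f(\varphi)\le18s$ for every $\mathcal I$-admissible $\varphi$.*

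**Proof.** Vectors are ordered coordinatewise, and $|w|=\sum_kw_k$. Let $\mathcal X$ be the countable set of finitely supported $x\in\mathbb Z_+^{\mathbb N}$ with $f(x)>2s$. For each $x\in\mathcal X$ fix $a^x\in T$ with $\sum a_k^xx_k>2s$. Call $y\in\mathbb Z_+^{\mathbb N}$ *good* if $f(y)\le s$.

*Step 1: fragments.* For $x\in\mathcal X$ and good $y$, set
$$h_{x,y}(\varepsilon)=\sum_{k\in\operatorname{supp}x}(a_k^x\wedge\varepsilon)(y_k-x_k/2).$$
This function is continuous and piecewise linear. It vanishes at $0$ and is negative for large $\varepsilon$. Let $\varepsilon(x,y)$ be the largest $\varepsilon\ge0$ with $h_{x,y}(\varepsilon)\ge0$. Define
$$H(x,y)=\{k\in\operatorname{supp}x:a_k^x>\varepsilon(x,y)\},$$
$$b(x,y)=\sum_{k\in H(x,y)}x_k,\qquad w(x,y)=(x-y)^+\mathbf 1_{H(x,y)}.$$
The right derivative of $h_{x,y}$ at $\varepsilon(x,y)$ is $\sum_{k\in H(x,y)}(y_k-x_k/2)$, and it is negative. Hence
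$$w(x,y)\le x,\qquad 1\le b(x,y)<2|w(x,y)|.\tag{5}$$

Call $x$ *$y$-minimal* if no $x'\in\mathcal X$ satisfies $b(x',y)\le b(x,y)$, $w(x',y)\le w(x,y)$ and $w(x',y)\ne w(x,y)$. Let $\mathcal W(y)$ be the set of $w(x,y)$ with $x$ $y$-minimal. By descent on $|w|$, every $x\in\mathcal X$ dominates a member of $\mathcal W(y)$.

*Step 2: counting.* Fix $z\in\mathbb Z_+^{\mathbb N}$ and integers $t,b\ge1$. Consider the pairs $(x,y)$ for which $y$ is good, $x$ is $y$-minimal, and
$$y+w(x,y)=z,\qquad|w(x,y)|=t,\qquad b(x,y)=b.$$
We claim that $w(x,y)$ takes at most $2^b$ values on these pairs.

Fix one such pair $(x',y')$, with associated $\varepsilon',H',w'$. Let $(x,y)$ be any other, and write $w=w(x,y)$. We have $y-y'=w'-w$, and $w'$ is supported in $H'$. Therefore
$$h_{x',y}(\varepsilon')\ge h_{x',y'}(\varepsilon')+\varepsilon't-\varepsilon't\ge0.$$
It follows that $\varepsilon(x',y)\ge\varepsilon'$, so $H(x',y)\subset H'$ and $b(x',y)\le b$.

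On $H'$ we have $x'\le z$, so $w(x',y)\le z-y=w$. Minimality of $x$ now gives $w=w(x',y)\le x'\mathbf 1_{H'}$. There are at most $\prod_{k\in H'}(1+x'_k)\le2^b$ such vectors, which proves the claim.

By (5), for each $z$ there are therefore at most $\sum_{b<2t}2^b\le4^t$ vectors $w\le z$ such that $|w|=t$, $z-w$ is good, and $w\in\mathcal W(z-w)$.

*Step 3: choice of $y$.* Let $Y_k=\lfloor\xi_k\rfloor$. Then $Y$ is good with probability at least $1/2$. Also $P(Y\ge w)=e^{-|w|}$, and given $Y\ge w$ the vector $Y-w$ has the law of $Y$. Thus
$$\begin{aligned}E\Big[\mathbf 1_{\{Y\text{ good}\}}\sum_{w\in\mathcal W(Y)}e^{-4|w|}\Big]&=\sum_we^{-3|w|}P\big(Y\ge w,\ Y-w\text{ good},\ w\in\mathcal W(Y-w)\big)\\&\le\sum_{t\ge1}(4e^{-3})^t<\frac12.\end{aligned}$$
So some good $y$ satisfies $\sum_{w\in\mathcal W(y)}e^{-4|w|}\le1$.

Enumerate this $\mathcal W(y)$ as $w^1,w^2,\dots$ with $|w^j|$ nondecreasing. Then $\log j\le4|w^j|$. Put $I_j=\operatorname{supp}w^j$, padding the list with empty sets if $\mathcal W(y)$ is finite. For each $w^j$ we have $|I_j|+\log j\le5|w^j|$.

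*Step 4: conclusion.* Let $\varphi$ be admissible, and put $x_k=\lfloor\varphi_k/6\rfloor\mathbf 1_{\{k\le N\}}$. Then $\sum_{k\in I_j}x_k\le\frac56|w^j|$, so $x$ dominates no $w^j$. Hence $x\notin\mathcal X$, that is, $f(x)\le2s$. Letting $N\to\infty$ gives $f(\varphi)\le6(2s+s)=18s$. ∎

## 5. Proofs of Theorem A and Corollary 2

For a continuous $B:[0,1]\to\mathbb R^d$ put
$$N_K(B)=\sup_{\lambda\ge K}\int_{(0,2^{1-K}]}|B(y)|^2\,m_\lambda(dy).$$
This is lower semicontinuous in $B$ and nonincreasing in $K$. Moreover,
$$\lim_KN_K(B)=\lim_{\delta\downarrow0}\limsup_\lambda\int_{(0,\delta]}|B|^2\,dm_\lambda.$$
The event $\{N_K\to0\}$ is thus Borel and depends only on the germ of $|B|$ at $0$. By (P1), it has probability one for a Brownian bridge if and only if it has probability one for Brownian motion of the same dimension.

**(c)⇒(b).** Let $B$ be four-dimensional Brownian motion, and put
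$$U_k=\sup_{y\in D_k}\frac{|B(y)|^2}{y},\qquad\eta_i=2^{i/2}\sup_{y\in D_i}|B(y)-B(2^{-i})|.$$
The $\eta_i$ are i.i.d. with Gaussian tails. For $y\in D_k$ we have $|B(y)|\le\sum_{i\ge k}2^{-i/2}\eta_i$. Set $\kappa=\sum_{r\ge0}2^{-r/2}$ and $\pi_r=2^{-r/2}/\kappa$. By convexity,
$$U_k\le\kappa^2\sum_{r\ge0}\pi_r\eta_{k+r}^2.$$

Choose $c>0$ with $E\exp(c\kappa^2\eta_1^2)\le e$. For every finite $I\subset\mathbb N$, Jensen's inequality gives
$$E\exp\Big(c\sum_{k\in I}U_k\Big)\le\sum_r\pi_r\,E\exp\Big(c\kappa^2\sum_{k\in I}\eta_{k+r}^2\Big)\le e^{|I|}.$$
Hence $\sum_jj^{-2}\exp\big(c\sum_{k\in I_j}U_k-|I_j|\big)$ is finite a.s. So there is a finite random $R\ge0$ with
$$c\sum_{k\in I_j}U_k\le|I_j|+2\log j+R\qquad\text{for all }j.$$
The sequence $cU/(2+R)$ is therefore admissible.

Since $\int_{(0,2^{1-K}]}|B|^2dm_\lambda\le\sum_{k\ge K}U_ka_k(m_\lambda)$, condition (2) gives $N_K(B)\to0$ a.s. By (P1),
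$$\lim_{\delta\downarrow0}\limsup_\lambda\int_{(0,\delta]}\ell(\zeta,y)\,m_\lambda(dy)=0\qquad\mathbf n\text{-a.e.}$$
Together with (3) and $A_m(\zeta)<\infty$, this proves (b).

**(b)⇒(a).** This follows from (4).

**(a)⇒(d).** Each set $\{M>a\}$ has finite measure and $\|\omega_{m_\lambda}-\omega_m\|\le M$, so (a) implies convergence in measure. By Proposition 1, $m_\lambda\to m$ in $\mathcal M$.

By the continuity of $\tau_1$ noted in Section 3, $A_{m_\lambda}(\tau_1)\to A_m(\tau_1)$ a.e. on $\{M>1\}$. Subtracting (3), we obtain, whenever $m(\{\delta\})=0$,
$$\int_{(0,\delta]}\ell(\tau_1,y)\,m_\lambda(dy)\to\int_{(0,\delta]}\ell(\tau_1,y)\,m(dy).$$
The right side tends to $0$ with $\delta$. By (P1), $N_K(B)\to0$ a.s. for planar Brownian motion $B$.

Now $\sqrt{N_K}$ is a measurable seminorm with values in $[0,\infty]$. For large $K$ it is finite with positive probability. By the Gaussian zero–one law and Fernique's theorem [B, Chapter 2], such a seminorm is a.s. finite and has all moments. Dominated convergence then gives $EN_K(B)\to0$.

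On $[0,1]$ write $B=\sum_{i\ge1}b_i$, where $b_i(y)=B(y\wedge2^{1-i})-B(y\wedge2^{-i})$. The processes $b_i$ are independent and symmetric. For independent random signs $\epsilon_i$, the process $B^\epsilon=\sum_i\epsilon_ib_i$ is therefore again a Brownian motion.

The variables $\xi_k=2^k|b_{k+1}(1)|^2$ are independent standard exponentials. For $y\in D_k$, averaging over the signs gives
$$E_\epsilon|B^\epsilon(y)|^2=\sum_i|b_i(y)|^2\ge2^{-k}\xi_k\ge y\,\xi_k/2.$$
Consequently
$$E\sup_{\lambda\ge K}\sum_{k\ge K}a_k(m_\lambda)\xi_k\le2EN_K(B^\epsilon)=2EN_K(B)\to0.$$
These suprema decrease in $K$, so they tend to $0$ a.s. This is (d).

**(d)⇒(c).** For each $r\ge1$, (d) allows us to choose $K_r$ such that
$$T_r=\big\{(a_k(m_\lambda)\mathbf 1_{\{k\ge K_r\}})_k:\ \lambda\ge K_r\big\}$$
satisfies the hypotheses of Lemma 3 with $s=2^{-r}$. Let $\mathcal I^r=(I_j^r)_j$ be the resulting list.

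Form a single list $\mathcal I$ by placing $I_j^r$ at position $2^{r-1}(2j-1)$. For nonempty $I$ we have $|I|+\log(2^rj)\le(1+r)(|I|+\log j)$. So if $\varphi$ is $\mathcal I$-admissible, then $\varphi/(1+r)$ is $\mathcal I^r$-admissible. Hence
$$\sup_{\lambda\ge K_r}\sum_{k\ge K_r}\varphi_ka_k(m_\lambda)\le18(1+r)2^{-r}.$$
This proves (2) and completes the proof of Theorem A. ∎

**Proof of Corollary 2.** (i) Since $\min J_n\to\infty$ and $c_n\to0$, we have $m_n\to m$ in $\mathcal M$.

The series $\sum_ka_k(m)\xi_k$ converges a.s. So (d) says precisely that $c_nZ_n/|J_n|\to0$ a.s., where the variables $Z_n=\sum_{k\in J_n}\xi_k$ are independent. We have
$$e^{-t}\le P(Z_n>t)\le2^{|J_n|}e^{-t/2}.$$
For $t=\varepsilon|J_n|/c_n$ and large $n$, the upper bound is at most $e^{-t/4}$. The two Borel–Cantelli lemmas give the criterion.

(ii) Take $m$ to be Lebesgue measure. With $J_n=\{2^{n^2}\}$ and $c_n=1/n$, statement (a) holds and (1) fails. With $J_n=\{n\}$ and $c_n=1/\log(n+1)$, statement (a) fails, although the sequence is tight for every weight $W=o(y\log\log(1/y))$.

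(iii) Suppose that tightness for $W$ is necessary for (a). Assume that $W(y_i)\ge2^iy_i$ along some sequence $y_i\downarrow0$. Then the constant sequence $m_n=dy+\sum_i2^{-i}y_i^{-1}\delta_{y_i}$ satisfies (a) but is not tight for $W$, a contradiction. So $W(y)=O(y)$ near $0$. By (ii), tightness for $W$ is then not sufficient. ∎

## 6. Proof of Theorem B (i) and (ii)

Write $S(t)=Q(\zeta>t)$ and $u=u(t)$. In both cases $u\to\infty$ and $V(u-)\le t\le V(u)$.

### Paths with a small maximum

Given $M=a$, each $\ell(\zeta,y)/y$ is stochastically smaller than $\frac12\chi_4^2$. Jensen's inequality for the probability $y\,m(dy)/V(a)$ on $(0,a]$ gives
$$\mathbf n\Big[\exp\frac{A_m(\zeta)}{4V(a)}\,\Big|\,M=a\Big]\le E\exp(\chi_4^2/8)<2.$$
By (P1) and (P2), for $0<b<1$ and large $t$,
$$\frac ux\,Q(\zeta>t,\ M\le bu)\le\int_{x/u}^b2\exp\Big(-\frac t{4V(au)}\Big)\frac{da}{a^2}.\tag{6}$$

In both cases there is $\rho>0$ such that $V(2y)\ge2^\rho V(y)$ for all large $y$. Iterating gives $V(ay)\le Ca^\rho V(y)$ whenever $x\le ay\le y$, with $C$ depending on $x$. Letting $y\uparrow u$ with $ay$ fixed, we get $V(au)\le Ca^\rho t$ for $x/u\le a<1$. The integrand in (6) is therefore bounded by the integrable function
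$$2a^{-2}\exp\big(-a^{-\rho}/(4C)\big).\tag{7}$$
Only the values of $V$ on $[x,\infty)$ enter this bound. This is why no further condition at the origin is needed.

### Proof of (i)

Under $P^0_{m^{(\alpha)}}$ the generator is $\alpha y^{2-1/\alpha}(\partial_y^2+2y^{-1}\partial_y)$. Hence $2\alpha X^{1/\alpha}$ is a squared Bessel process of dimension $2+2\alpha$ started at $0$, and $\alpha X_s^{1/\alpha}/s$ has the Gamma$(1+\alpha)$ law. By (P2),
$$\mathbf n_{m^{(\alpha)}}(X_s>y)=\frac{\alpha^\alpha}{\Gamma(1+\alpha)}\,s^{-\alpha}\exp(-\alpha y^{1/\alpha}/s),\qquad y\ge0.\tag{8}$$
In particular, $\mathbf n_{m^{(\alpha)}}(\zeta>1)<\infty$ and $\mathbf n_{m^{(\alpha)}}(\zeta=1)=0$.

Define $m_t$ by $V_{m_t}(y)=V(uy)/t$, and put $\varepsilon=x/u$. Regular variation gives $V_{m_t}(y)\to y^{1/\alpha}$, so $m_t\to m^{(\alpha)}$ in $\mathcal M$. The process $X_{t\,\cdot}/u$ has law $Q_{m_t}^\varepsilon$. For bounded continuous $H$, (P2) gives
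$$\frac uxQ\big[H(X_{t\,\cdot}/u);\zeta>t\big]=\mathbf n\Big[H\big(\omega_{m_t}(A_{m_t}(\tau_\varepsilon)+\cdot)\big);\ M>\varepsilon,\ A_{m_t}(\zeta)-A_{m_t}(\tau_\varepsilon)>1\Big].$$

Fix $b\in(0,1)$. On $\{M>b\}$, Proposition 1 gives uniform convergence in measure of the clocks and of the paths. Since $\tau_\varepsilon\to0$, also $A_{m_t}(\tau_\varepsilon)\to0$ in measure. The contribution of $\{M>b\}$ therefore tends to $\mathbf n_{m^{(\alpha)}}[H;\zeta>1,M>b]$.

By (6) and (7), the contribution of $\{M\le b\}$ tends to $0$ as $b\downarrow0$, uniformly for large $t$. Thus
$$\frac uxQ\big[H(X_{t\,\cdot}/u);\zeta>t\big]\to\mathbf n_{m^{(\alpha)}}[H;\zeta>1].$$
Taking $H=1$, dividing, and using (8) proves (i). ∎

### Proof of (ii)

Now $V(bu)/t\to0$ for $b<1$, and $V(bu)/t\to\infty$ for $b>1$. For each $b<1$, dominated convergence in (6) gives $S(t)\le x/(bu)+o(1/u)$. Hence $\limsup uS(t)\le x$.

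Fix $1<b'<b$, and let $u>2x$. Under $\mathbf n(\cdot\mid M>bu)$,
$$A_m(\tau_{bu})-A_m(\tau_x)\ge Z\,\big(V(b'u)-V(u/2)\big),\qquad Z=\min_{u/2\le y\le b'u}\frac{\ell(\tau_{bu},y)}y.$$
By (P1), the law of $Z$ does not depend on $u$. Also $Z>0$ a.s., because a planar Brownian bridge avoids the origin at interior times. It follows that $Q(\tau_{bu}\le t)=o(1/u)$.

Optional stopping at $t\wedge\tau_{bu}$ now gives
$$x\le Q[X_t\wedge bu]+o(1)\le bu\,S(t)+o(1).$$
As $b>1$ is arbitrary, $S(t)\sim x/u$.

Under $Q(\cdot\mid\zeta>t)$ we have thus shown two things for every $b>1$. The probability of $\{X_t/u>b\}$ tends to $0$, and the mean of $(X_t/u)\wedge b$ is at least $1-o(1)$. Together they give $X_t/u\to1$ in probability. ∎

## 7. Proof of Theorem B (iii)

The plan is to recover $m$ from the occupation measure of $X$ during a time window in which the conditional law barely changes. This shows that, at every large scale, $m$ looks like the lower tail of the fixed law $F$.

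### Step 1. Normalization and logarithmic coordinates

Let $\mu_t$ be the law of $X_t$ given $\zeta>t$. By (P3) it is weakly continuous in $t$. The equation
$$\int e^{-y/\hat u(t)}\mu_t(dy)=\int e^{-y}F(dy)\in(0,1)$$
defines a continuous positive function $\hat u$. The map $b\mapsto\int e^{-y/b}F(dy)$ is strictly increasing, so $\hat u/\tilde u\to1$. We may therefore assume that $L(t)=\log\tilde u(t)$ is continuous.

Let $\nu$ be the image of $y\,m(dy)$ under the logarithm, so that $\nu((-\infty,v])=V(e^v)$. Put $\nu_v=\nu(v+\cdot)$. Let $\Phi$ be the image of $F|_{(0,\infty)}$ under the logarithm. Set
$$p=\Phi(\mathbb R)>0,\qquad G(w)=\Phi((-\infty,w]),$$
$$\psi(w)=\int(e^{z-w}\wedge1)\,\Phi(dz),\qquad k(w)=\int_{(-\infty,w]}e^{z-w}\,\Phi(dz).$$
Then $\psi$ is Lipschitz, $\psi'=-k$ a.e., and
$$0\le k\le G,\qquad p-G\le\psi\le p.\tag{9}$$

Let $d(t,w)=Q[(e^{-w}X_t)\wedge1]$. This is nonincreasing in $t$, because $X\wedge e^w$ is a supermartingale. By hypothesis,
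$$d(t,L(t)+w)/S(t)\to\psi(w).\tag{10}$$
The convergence is locally uniform in $w$, since the functions are monotone in $w$ and $\psi$ is continuous.

The Markov property and the Green function in (P3) give, for $s<t$ and $\chi\in C_c(\mathbb R)$,
$$\int\chi(w)\big(d(s,w)-d(t,w)\big)\nu(dw)=\int_s^tS(r)\int\chi(\log y)\,\mu_r(dy)\,dr.\tag{11}$$

### Step 2. Comparison of $\nu_v$ with $\Phi$

**Lemma 4.** *There are a constant $\kappa<\infty$ and numbers $c(v)>0$ with the following properties. Every nonnegative $\chi\in C_c(\mathbb R)$ satisfies*
$$\liminf_{v\to\infty}c(v)\,\nu_v(\chi)\ge\Phi(\chi).\tag{12}$$
*If moreover $\operatorname{supp}\chi\subset(-\infty,w]$ and $\kappa G(w)<1$, then*
$$\limsup_{v\to\infty}c(v)\,\nu_v(\chi)\le\frac{\Phi(\chi)}{1-\kappa G(w)}.\tag{13}$$

**Proof.** For large $v$, let $s=s(v)$ be the last time at which $L=v$. Then $s(v)\to\infty$. By (10), we can choose $h=h(v)>0$ tending to $0$ so slowly that, for every $R$,
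$$\sup_{r\ge s}\ \sup_{|w|\le R}\big|d(r,L(r)+w)/S(r)-\psi(w)\big|=o(h).$$

Let $t=t(v)$ be the first time after $s$ at which
$$\log\frac{S(s)}{S(t)}+\big(L(t)-v\big)=h.$$
Both summands are continuous and nonnegative after time $s$. Hence $v\le L\le v+h$ on $[s,t]$, and
$$S(t)=e^{-\sigma h}S(s),\qquad L(t)=v+qh,$$
where $\sigma,q\ge0$ depend on $v$ and $\sigma+q=1$.

Define the nonnegative function
$$g_v(w)=\frac{d(s,v+w)-d(t,v+w)}{h\,S(s)}.$$
By the choice of $h$, locally uniformly in $w$,
$$\begin{aligned}g_v(w)&=\frac{\psi(w)-e^{-\sigma h}\psi(w-qh)}h+o(1)\\&=\sigma\psi(w)-\frac1h\int_{w-qh}^wk(z)\,dz+o(1).\end{aligned}\tag{14}$$

Choose a continuity point $w_*$ of $k$ with $k(w_*)>0$. Since $g_v(w_*)\ge0$, (14) gives $\sigma\ge(1-\sigma)k(w_*)-o(1)$. So there is $\sigma_0>0$ with $\sigma\ge\sigma_0$ for all large $v$. Put $\kappa=1/(\sigma_0p)$. By (9) and (14), locally uniformly in $w$,
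$$1-\kappa G(w)-o(1)\le\frac{g_v(w)}{\sigma p}\le1+o(1).\tag{15}$$

Apply (11) to $\chi(\cdot-v)$. Since $|L(r)-v|\le h$ on $[s,t]$, the inner integral on the right tends to $\Phi(\chi)$ uniformly in $r\in[s,t]$. With
$$c(v)=\frac{\sigma p\,h\,S(s)}{\int_s^tS(r)\,dr}$$
we obtain
$$c(v)\int\chi\,\frac{g_v}{\sigma p}\,d\nu_v\to\Phi(\chi).$$
Combining this with (15) proves (12) and (13). ∎

### Step 3. A summation remark

For $\varepsilon>0$ let $\Delta_\varepsilon(v)=\nu((v-\varepsilon,v])$. We claim that
$$\frac{\Delta_\varepsilon(v-\varepsilon)}{\Delta_\varepsilon(v)}\to\theta\in[0,1)\quad\Longrightarrow\quad V(e^v)\sim\frac{\Delta_\varepsilon(v)}{1-\theta}.\tag{16}$$
Since $\nu$ has full support, $\Delta_\varepsilon$ is bounded away from $0$ on compact sets. The hypothesis then gives $\Delta_\varepsilon(v)\to\infty$.

Now write $V(e^v)=\sum_{i\ge0}\Delta_\varepsilon(v-i\varepsilon)$. The terms with $v-i\varepsilon$ below a fixed large threshold contribute $O(1)$. The other terms, divided by $\Delta_\varepsilon(v)$, are dominated by a convergent geometric series. Dominated convergence proves (16).

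### Step 4. The support of $\Phi$ is bounded below

Let $w_0=\min\operatorname{supp}\Phi$ and $\varepsilon>0$. By (13), $c(v)\nu_v$ gives vanishing mass to $[w_0-3\varepsilon/2,\,w_0-\varepsilon/2]$. By (12), the mass it gives to $(w_0-\varepsilon/2,\,w_0+\varepsilon/2)$ stays bounded away from $0$.

Hence $\Delta_\varepsilon(v-\varepsilon)/\Delta_\varepsilon(v)\to0$. By (16), $V(e^{v-\varepsilon})/V(e^v)\to0$. As $\varepsilon$ is arbitrary, $V$ is rapidly varying.

### Step 5. The support of $\Phi$ is unbounded below

Choose $w_j\in\operatorname{supp}\Phi$ with $w_j\to-\infty$. Fix a nonnegative $\chi_0\in C_c(\mathbb R)$ with $\chi_0(0)>0$, and put $N(v)=\nu_v(\chi_0)>0$.

Let $\chi\in C_c(\mathbb R)$ be nonnegative, and let $[-R,R]$ contain the supports of $\chi$ and $\chi_0$. Put
$$b_j=\frac{\Phi(\chi(\cdot-w_j))}{\Phi(\chi_0(\cdot-w_j))}<\infty,\qquad\varepsilon_j=\kappa G(w_j+R)\to0.$$
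Note that $\nu_v(\chi(\cdot-w_j))=\nu_{v+w_j}(\chi)$. Lemma 4, applied to the two translated functions, gives for every large $j$
$$(1-\varepsilon_j)b_j\le\liminf_{v\to\infty}\frac{\nu_v(\chi)}{N(v)}\le\limsup_{v\to\infty}\frac{\nu_v(\chi)}{N(v)}\le\frac{b_j}{1-\varepsilon_j}.$$
The two middle terms do not depend on $j$, so they are finite and equal. Thus $\nu_v/N(v)$ converges vaguely to a Radon measure $\nu_\infty$ with $\nu_\infty(\chi_0)=1$.

The function
$$a\mapsto\lim_{v\to\infty}\frac{N(v+a)}{N(v)}=\nu_\infty(\chi_0(\cdot-a))$$
is continuous, turns sums into products, and equals $1$ at $0$. It is therefore $e^{\gamma a}$ for some real $\gamma$. It follows that $\nu_\infty(a+\cdot)=e^{\gamma a}\nu_\infty$, so $\nu_\infty(dw)=Ce^{\gamma w}dw$ with $C>0$.

To see that $\gamma>0$, fix $j$ with $\varepsilon_j<1/2$. For $a\ge0$, Lemma 4 gives
$$e^{-\gamma a}\le2\,\frac{\Phi(\chi_0(\cdot-w_j+a))}{\Phi(\chi_0(\cdot-w_j))}.$$
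The right side tends to $0$ as $a\to\infty$, because $\Phi$ is a finite measure. Hence $\gamma>0$.

Finally, the vague convergence gives $\Delta_1(v+a)/\Delta_1(v)\to e^{\gamma a}$ for every $a$. By (16), $V(e^v)\sim\Delta_1(v)/(1-e^{-\gamma})$. So $V$ is regularly varying with index $\gamma>0$. This completes the proof of Theorem B. ∎
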